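\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\CC}{\mathbb C}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}

\title{\bf\Large Tetrahedron Conjecture in the $\ell_p$-norm for $2\le p\le 2.9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an conjectured that the balanced cyclic $3$-partite construction has the most edges among all $n$-vertex $3$-graphs with no tetrahedron. Balogh--Clemen--Lidick\'y proved that it asymptotically maximizes the sum of squared codegrees, and Bodn\'ar et al.\ proved that it is the only maximizer for large $n$. We show that, for large $n$, it is the only maximizer of the sum of $p$-th powers of the codegrees, simultaneously for all $p$ in an open interval containing $[2,2.9]$. The corresponding statement is false for every $p\ge4$.

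The main new ingredient is a sharp cubic inequality for the codegrees of a tetrahedron-free $3$-graph. Its proof reduces, through vertex links, to inequalities for graphs on at most five vertices, and can be checked by hand.
\end{abstract}

\section{Introduction}
A \emph{$3$-graph} $\cH$ is a family of triples, called edges, from a finite vertex set $V$. It is \emph{$K_4^3$-free} if no four vertices span all four possible edges, that is, a \emph{tetrahedron}. For a partition $V=V_1\cup V_2\cup V_3$, let $\CC[V_1,V_2,V_3]$ consist of the triples that meet all three parts, and the triples with two vertices in some $V_i$ and one in $V_{i+1}$. Indices of parts are always read modulo $3$. This $3$-graph is $K_4^3$-free, and $\CC_n$ denotes its balanced version on $n$ vertices.

Tur\'an's Tetrahedron Conjecture~\cite{Tur41} says that no $K_4^3$-free $3$-graph on $n$ vertices has more edges than $\CC_n$. It is open even asymptotically. The edge density of $\CC_n$ tends to $5/9$, while the best upper bound, obtained by Jeong--Park--Im--Lee--Yang~\cite{JPILY} with Razborov's flag algebras~\cite{Raz07}, is $0.557789$. Many other constructions have as many edges as $\CC_n$; see~\cite{Kos82} and the survey~\cite{Kee11}.

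The \emph{codegree} $d_\cH(e)$ of a pair $e$ counts the edges that contain it. For a real number $p\ge1$, the \emph{$\ell_p$-norm} of $\cH$ is
\[
\norm{\cH}_p:=\sum_{e\in\binom V2}d_\cH(e)^p .
\]
Let $\mathrm{ex}_{\ell_p}(n,K_4^3)$ be its maximum over $K_4^3$-free $3$-graphs on $n$ vertices. Tur\'an's problem is the case $p=1$. Balogh--Clemen--Lidick\'y~\cite{BCL} proposed the study of other norms, and proved that $\CC_n$ is asymptotically extremal and stable for $p=2$. They conjectured the following exact result, which was proved by Bodn\'ar, Chen, Deng, Hou, Liu, Song, Yang and Zhang.

\begin{theorem}[{\cite[Theorem~1.2]{Bod}}]\label{THM:old}
For large $n$, the only $n$-vertex $K_4^3$-free $3$-graph of maximum $\ell_2$-norm is $\CC_n$.
\end{theorem}

The exact $\ell_2$-norm problem for $K_5^3$ was then treated in~\cite{CDHLZ}. Chen--Il'kovi\v c--Le\'on--Liu--Pikhurko~\cite{CILLP} developed a theory for general exponents and applied it to the generalized triangle and to expansions of graphs. For the tetrahedron, however, we know of no exponent $p\ne2$ for which even the asymptotic value of $\mathrm{ex}_{\ell_p}(n,K_4^3)$ had been determined. Our main result gives the exact value on an interval of exponents.

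\begin{theorem}\label{THM:main}
There are $\varepsilon>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $2-\varepsilon\le p\le 2.9+\varepsilon$. Then every $n$-vertex $K_4^3$-free $3$-graph $\cH\not\cong\CC_n$ satisfies $\norm{\cH}_p<\norm{\CC_n}_p$. In particular, for these $p$,
\[
\mathrm{ex}_{\ell_p}(n,K_4^3)=\norm{\CC_n}_p=\left(\frac{2^{p+1}+1}{3^{p+1}}+o(1)\right)\frac{n^{p+2}}2 .
\]
\end{theorem}

Some upper bound on $p$ is necessary: for $p\ge4$, the $3$-graph $\CC_n$ is not even asymptotically extremal (see Section~\ref{SEC:remarks}). To reach $p=2.9$ we prove a new inequality, which is asymptotically an equality for $\CC_n$.

\begin{theorem}\label{THM:cubic}
Let $f(y):=43y^3+20y^2-13y$. Every $n$-vertex $K_4^3$-free $3$-graph $\cH$ satisfies
\[
\sum_{e\in\binom V2}f\left(\frac{3d_\cH(e)}n\right)\le 282\binom n2+O(n).
\]
\end{theorem}

Section~\ref{SEC:cubic} contains the proof of Theorem~\ref{THM:cubic}, which uses no earlier result and needs no computer. In Section~\ref{SEC:main}, we combine it with inequalities from~\cite{BCL} and~\cite{FV} by Hermite interpolation, and deduce Theorem~\ref{THM:main} by Simonovits' stability method~\cite{Sim68}. That step uses the vertex-colored Mantel theorems of~\cite{Bod}. Section~\ref{SEC:remarks} discusses the remaining exponents.

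\section{A cubic inequality for codegrees}\label{SEC:cubic}
The \emph{link} $L(v)$ of a vertex $v$ is the graph of pairs that form an edge with $v$. Our proof of Theorem~\ref{THM:cubic} is a sum-of-squares argument on six vertices, in the sense of~\cite{Raz07}. We avoid listing the $K_4^3$-free $3$-graphs on six vertices by bounding the squares one link at a time, and then transferring weight between two links that share a pair of full codegree.

\subsection{Three lemmas on small graphs}
We write $|G|$ for the number of edges of a graph $G$, and $\overline G$ for its complement. The path on $k$ vertices is $P_k$, the \emph{paw} is a triangle with a pendant edge, and $K_4^-$ is $K_4$ minus an edge. Define $\phi$ and $\psi$ on $4$-vertex graphs as follows, where isolated vertices are omitted from the names.
\[
\begin{array}{c|rrrrrrrrrrr}
G&\emptyset&K_2&P_3&2K_2&K_3&K_{1,3}&P_4&C_4&\text{paw}&K_4^-&K_4\\\hline
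\phi(G)&0&14&14&70&80&81&38&-54&-30&223&338\\
\psi(G)&0&156&-57&270&0&0&0&-270&57&-156&0
\end{array}
\]
Note that $\psi(\overline G)=-\psi(G)$.

\begin{lemma}\label{LEM:pair}
Let $G$ and $G'$ be edge-disjoint graphs on the same four vertices. Let $\nu(G,G')$ count the triples that span exactly one edge of $G$ and at most one edge of $G'$. Then
\[
\psi(G)+\psi(G')\le156\big(\nu(G,G')+\nu(G',G)\big).
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:pair}]
We may assume that the left side is positive, so $G'\ne\overline G$. By symmetry, it suffices to show that $\psi(G)\le156\,\nu(G,G')$ when $\psi(G)>0$, that is, when $G$ is $K_2$, $2K_2$ or the paw.

If $G=2K_2$, then a pair in neither graph lies in two triples, and both are counted by $\nu(G,G')$. If $G$ is the paw, then the triple containing both edges of $\overline G$ is counted. If $G=K_2$ and $\nu(G,G')=0$, then $G'$ is $C_4$ or $K_4^-$, and the left side is not positive.
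\end{proof}

Next we choose the vectors to be squared. In a real inner product space, take $\va_1,\va_3,\vb_0,\vb_2$ with
\[
|\va_1|^2=34,\quad\langle\va_1,\va_3\rangle=10,\quad|\va_3|^2=7,\qquad
|\vb_0|^2=14,\quad\langle\vb_0,\vb_2\rangle=29,\quad|\vb_2|^2=71.
\]
They exist because $34\cdot7>10^2$ and $14\cdot71>29^2$. Take $\mathbf z$ orthogonal to $\vb_0$ and $\vb_2$ with $|\mathbf z|^2=7/2$, and put
\[
\va_0:=-2\va_3,\qquad\va_2:=-\va_1-\va_3,\qquad\vb_1^\pm:=\tfrac12\vb_0\pm\mathbf z,\qquad\vb_3:=-\vb_0-\vb_2 .
\]
The Gram matrices of $(\va_0,\va_1,\va_2,\va_3)$ and $(\vb_0,\vb_1^+,\vb_1^-,\vb_2,\vb_3)$ are
\[
\begin{pmatrix}28&-20&34&-14\\-20&34&-44&10\\34&-44&61&-17\\-14&10&-17&7\end{pmatrix},
\qquad
\begin{pmatrix}14&7&7&29&-43\\7&7&0&14.5&-21.5\\7&0&7&14.5&-21.5\\29&14.5&14.5&71&-100\\-43&-21.5&-21.5&-100&143\end{pmatrix}.
\]

Let $T$ be a triple of vertices in a graph $L$, let $u\notin T$, and let $N$ be the set of neighbors of $u$ in $T$. If $T$ is a triangle, set $\mathbf x_T(u):=\va_{|N|}$. If $T$ spans exactly one edge $xy$, set
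\[
\mathbf x_T(u):=\vb_1^+,\ \vb_1^-,\ \vb_2,\ \vb_3\quad\text{when}\quad N=\{x\},\ \{y\},\ \{x,y\},\ T,\quad\text{respectively},
\]
and $\mathbf x_T(u):=\vb_0$ in the other four cases. Exchanging $x$ and $y$ does not affect the inner products of these vectors.

For a $5$-vertex graph $L$ and $j\in\{1,3\}$, let $q_j(L)$ be the sum of $\langle\mathbf x_T(u),\mathbf x_T(u')\rangle$ over the triples $T$ spanning exactly $j$ edges, where $u,u'$ are the two vertices outside $T$. Let $\chi(L):=1$ if $L$ consists of a $K_4$ and a vertex of degree at most one, and $\chi(L):=0$ otherwise. Finally, let
\[
\Phi(L):=\sum_{u}\phi(L-u),\qquad\Psi(L):=\sum_{u\colon d_L(u)=4}\big(\psi(L-u)-324\big).
\]

\begin{lemma}\label{LEM:link}
Every $5$-vertex graph $L$ satisfies $q_3(L)+q_1(L)+288\chi(L)\le\Phi(L)+\Psi(L)$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:link}]
Table~\ref{TAB:link} lists the $34$ graphs on five vertices, and its last column is the right side minus the left side. We have $\chi=1$ only for $G_{19}$ and $G_{30}$.

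To illustrate the computation, consider $G_{16}$. Its only triangle is $123$, so $q_3=|\va_1|^2=34$. The triples $234$ and $135$ each contribute $\langle\vb_3,\vb_1^\pm\rangle$, and the triples $145$ and $245$ each contribute $\langle\vb_0,\vb_1^\pm\rangle$, so $q_1=-43+14=-29$. Also $\Phi=\phi(P_4)+2\phi(P_3)+2\phi(\text{paw})=6$.
\end{proof}

\begin{table}[tp]
\centering\small
\begin{tabular}{rlrrrrr}
\toprule
$j$&$G_j$&$q_3$&$q_1$&$\Phi$&$\Psi$&slack\\\midrule
1&no edges&0&0&0&0&0\\
2&12&0&42&42&0&0\\
3&12, 13&0&28&56&0&28\\
4&12, 34&0&84&126&0&42\\
5&12, 13, 23&28&174&202&0&0\\
6&12, 23, 34&0&42&94&0&52\\
7&12, 13, 14&0&21&123&0&102\\
8&12, 13, 45&0&70&182&0&112\\
9&12, 23, 34, 14&0&0&2&0&2\\
10&12, 13, 23, 34&$-20$&22&92&0&90\\
11&12, 23, 34, 45&0&56&174&0&118\\
12&12, 13, 14, 45&0&42&185&0&143\\
13&12, 13, 23, 45&28&216&370&0&126\\
14&12, 13, 23, 14, 24&68&129&411&0&214\\
15&12, 23, 34, 45, 15&0&70&190&0&120\\
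16&12, 13, 23, 14, 25&34&$-29$&6&0&1\\
17&12, 23, 34, 14, 45&0&28&117&0&89\\
18&12, 13, 23, 34, 45&$-20$&72&196&0&144\\
19&complement of $G_{24}$&$-56$&426&658&0&0\\
20&complement of $G_{11}$&34&$-72$&$-38$&0&0\\
21&complement of $G_{13}$&0&0&0&0&0\\
22&complement of $G_{12}$&$-10$&$-28$&349&0&387\\
23&complement of $G_{8}$&$-88$&143&55&0&0\\\midrule
24&12, 13, 14, 15&0&0&324&$-324$&0\\
25&complement of $G_{14}$&34&$-86$&116&$-168$&0\\
26&complement of $G_{10}$&$-88$&$-43$&258&$-381$&8\\
27&complement of $G_{9}$&68&$-172$&$-50$&$-54$&0\\
28&complement of $G_{5}$&183&0&831&$-648$&0\\
29&complement of $G_{6}$&$-27$&$-86$&424&$-324$&213\\
30&complement of $G_{7}$&16&$-300$&328&$-324$&0\\
31&complement of $G_{3}$&47&143&724&$-534$&0\\
32&complement of $G_{4}$&244&0&838&$-594$&0\\
33&complement of $G_{2}$&$-95$&0&1345&$-1440$&0\\
34&complement of $G_{1}$&70&0&1690&$-1620$&0\\
\bottomrule
\end{tabular}
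\caption{The graphs on $\{1,\dots,5\}$ up to isomorphism. The first $23$ are those of maximum degree at most three.}
\label{TAB:link}
\end{table}

Now let $F$ be a $5$-vertex graph of maximum degree at most three. Let $c(F):=\sum_u\binom{d_F(u)}2$, let $t(F)$ count its triangles, and let $i(F)$ count its isolated vertices. With $(\sigma_0,\sigma_1,\sigma_2,\sigma_3):=(1,0,1,-2)$, put
\begin{align*}
A(F)&:=\sum_{uv\in\overline F}\sigma_{d_F(u)}\sigma_{d_F(v)},\\
\rho_0(F)&:=860+85|F|-98c(F)-63t(F),\\
\rho(F)&:=\rho_0(F)-70A(F)-32i(F)+192\cdot\mathbf 1[F\cong G_{19}].
\end{align*}
Define $\Phi^*$ in the same way as $\Phi$, but with the values $\phi(K_3)$ and $\phi(K_{1,3})$ exchanged. Let $\kappa(F)$ be $156$ for $G_{10}$ and $G_{18}$, be $312$ for $G_{16}$ and $G_{20}$, and be $0$ otherwise.

\begin{lemma}\label{LEM:five}
Every $5$-vertex graph $F$ of maximum degree at most three satisfies $\Phi^*(F)+\kappa(F)\le\rho(F)$.
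\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:five}]
Both sides are given in Table~\ref{TAB:five}.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{r|rrrrr|rr}
$j$&$|F|$&$c$&$t$&$A$&$i$&$\Phi^*+\kappa$&$\rho$\\\hline
1&0&0&0&10&5&0&0\\
2&1&0&0&3&3&42&639\\
3&2&1&0&3&2&56&658\\
4&2&0&0&0&1&126&998\\
5&3&3&1&7&2&204&204\\
6&3&2&0&2&1&94&747\\
7&3&3&0&$-2$&1&122&929\\
8&3&1&0&0&0&182&1017\\
9&4&4&0&6&1&2&356\\
10&4&5&1&0&1&249&615\\
11&4&3&0&1&0&174&836\\
12&4&4&0&0&0&184&808
\end{tabular}\quad
\begin{tabular}[t]{r|rrrrr|rr}
$j$&$|F|$&$c$&$t$&$A$&$i$&$\Phi^*+\kappa$&$\rho$\\\hline
13&4&3&1&0&0&372&843\\
14&5&8&2&$-1$&1&413&413\\
15&5&5&0&5&0&190&445\\
16&5&7&1&0&0&318&536\\
17&5&6&0&$-1$&0&116&767\\
18&5&6&1&2&0&353&494\\
19&6&12&4&$-8$&1&662&662\\
20&6&9&1&$-2$&0&274&565\\
21&6&9&0&7&0&$-2$&$-2$\\
22&6&10&2&$-2$&0&350&404\\
23&7&13&2&0&0&55&55
\end{tabular}
\caption{The two sides of Lemma~\ref{LEM:five} for $F=G_j$.}
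\label{TAB:five}
\end{table}

\subsection{Proof of Theorem~\ref{THM:cubic}}
For a $5$-set $S$ in a $K_4^3$-free $3$-graph $\cH$, define the graph
\[
F_S:=\left\{e\in\tbinom S2\colon S\setminus e\in\cH\right\}.
\]
The degree of $u$ in $F_S$ is the number of edges of $\cH$ inside $S\setminus\{u\}$, so it is at most three. A triple $T$ is a triangle of $F_S$ exactly when the pair $S\setminus T$ has codegree three within $S$. Also, $c(F_S)$ counts the unordered pairs of edges of $\cH[S]$ that share two vertices.

The link of $v$ in $\cH[S]$ arises from $F_S-v$ by replacing each edge with the complementary pair in $S\setminus\{v\}$. This operation exchanges $K_3$ and $K_{1,3}$, and preserves the other isomorphism types. Hence
\begin{equation}\label{eq:dual}
\sum_{v\in S}\phi\big(L(v)[S\setminus\{v\}]\big)=\Phi^*(F_S).
\end{equation}

For a $4$-set $R$ and $u\notin R$, let $\alpha_R(u):=1$ if $R$ is a clique of $L(u)$, and $\alpha_R(u):=0$ otherwise. If $\alpha_R(u)=1$, then $R$ spans no edge of $\cH$. The pairs $(R,u)$ with $\alpha_R(u)=1$ therefore correspond bijectively to the $5$-sets $S=R\cup\{u\}$ with $F_S\cong G_{19}$.

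\begin{proof}[Proof of Theorem~\ref{THM:cubic}]
Let $\cG$ be the subgraph of $\cH$ induced by a $6$-set $W$. Write $L_v$ for the link of $v$ in $\cG$, viewed as a graph on five vertices. Call a pair \emph{full} if its codegree in $\cG$ is four, and let $k(\cG)$ be the number of full pairs. Below, $S$ ranges over the six $5$-subsets of $W$. Define
\begin{align*}
Z&:=\sum_{R}\big(1-3\alpha_R(u)\big)\big(1-3\alpha_R(v)\big),\\
Q(\cG)&:=\sum_{v\in W}\big(q_3(L_v)+q_1(L_v)\big)+64Z+70\sum_SA(F_S),
\end{align*}
where $R$ ranges over the $4$-subsets of $W$ spanning no edge, and $\{u,v\}=W\setminus R$.

\begin{claim}\label{CL:six}
We have $Q(\cG)\le\sum_S\rho_0(F_S)-648k(\cG)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:six}]
Suppose that $\alpha_R(u)=\alpha_R(v)=1$. Since $\cG$ is $K_4^3$-free, the pair $uv$ lies in at most one edge of $\cG$. So $\chi(L_u)=\chi(L_v)=1$, and $R$ is the only $4$-clique in either link. Moreover, the number of $4$-sets spanning no edge is $\frac12\sum_Si(F_S)$. Expanding $Z$ now gives
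\begin{equation}\label{eq:Z}
64Z\le\sum_S\big(32i(F_S)-192\cdot\mathbf 1[F_S\cong G_{19}]\big)+288\sum_v\chi(L_v).
\end{equation}

A vertex $u$ has degree four in $L_v$ exactly when $uv$ is full. Thus
\[
\sum_v\Psi(L_v)=\sum_{uv\text{ full}}\big(\psi(L_v-u)+\psi(L_u-v)\big)-648k(\cG).
\]
For a full pair $uv$, the graphs $G:=L_v-u$ and $G':=L_u-v$ are edge-disjoint, as a common edge would complete a tetrahedron. Let $T$ be a triple counted by $\nu(G,G')+\nu(G',G)$, and let $S:=T\cup\{u,v\}$. Then $T$ is a triangle of $F_S$. If $T$ is counted once, then exactly one edge of $F_S$ joins $T$ to $\{u,v\}$, so $F_S$ is $G_{10}$ or $G_{18}$. If $T$ is counted twice, then there are exactly two such edges and they are disjoint, so $F_S$ is $G_{16}$ or $G_{20}$. Each of these four graphs has only one triangle, so $S$ determines $uv$. By Lemma~\ref{LEM:pair},
\begin{equation}\label{eq:Psi}
\sum_v\Psi(L_v)\le\sum_S\kappa(F_S)-648k(\cG).
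\end{equation}

By~\eqref{eq:dual}, we have $\sum_v\Phi(L_v)=\sum_S\Phi^*(F_S)$. So Lemma~\ref{LEM:link}, \eqref{eq:Psi} and Lemma~\ref{LEM:five} yield
\[
\sum_v\big(q_3(L_v)+q_1(L_v)+288\chi(L_v)\big)\le\sum_S\rho(F_S)-648k(\cG).
\]
The claim follows on adding~\eqref{eq:Z} and substituting the definition of $\rho$.
\end{proof}

Now choose $W$ uniformly at random. Every term of $Q(\cG)$ is a positive multiple of $\langle\mathbf x(u),\mathbf x(u')\rangle$, where $u,u'$ are distinct vertices outside a root, and $\mathbf x(u)$ is a bounded vector determined by the root and $u$. For $q_3$ and $q_1$, the root is a vertex together with a triple in its link. For $Z$, it is the set $R$. For $A$, it is a triple $T\notin\cH$, and $\mathbf x(u)=\sigma_j$ when $T\cup\{u\}$ spans $j$ edges. For a fixed root in $\cH$,
\[
\sum_{u\ne u'}\langle\mathbf x(u),\mathbf x(u')\rangle=\Big|\sum_u\mathbf x(u)\Big|^2-\sum_u|\mathbf x(u)|^2\ge-O(n).
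\]
Therefore $\mathbb E\,Q(\cG)\ge-O(1/n)$.

Let $y:=3d_\cH(e)/n$ for a uniformly random pair $e$. Up to $O(1/n)$, the expectations of $|F_S|$, $c(F_S)$, $t(F_S)$ and $k(\cG)$ are those of $10(y/3)$, $30(y/3)^2$, $10(y/3)^3$ and $15(y/3)^4$, respectively. By Claim~\ref{CL:six},
\begin{align*}
-O(1/n)&\le\mathbb E\left[5160+1700y-1960y^2-140y^3-120y^4\right]\\
&=20\,\mathbb E\left[282-f(y)-6(y-1)^2(y-2)^2\right].
\end{align*}
Hence $\mathbb Ef(y)\le282+O(1/n)$, as required.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
\subsection{Preliminaries}
Put $m:=n/3$. Statements with $o(\cdot)$ refer to sequences with $n\to\infty$, and error terms are uniform over vertices and pairs. Given a partition $V_1\cup V_2\cup V_3$, a pair is \emph{crossing} if it meets two parts, and \emph{internal} otherwise. For a graph $G$, let $G^{\rm cr}$ and $G^{\rm in}$ be its sets of crossing and internal edges. Let $\Lambda_i$ be the graph of all pairs of types $V_iV_{i+1}$, $V_{i+1}V_{i+2}$ and $V_{i+2}V_{i+2}$. Up to $O(n)$ pairs, this is the link in $\CC[V_1,V_2,V_3]$ of any vertex of $V_i$.

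We use three known results.

\begin{theorem}[{\cite[Theorems~1.2 and~1.5]{BCL}}]\label{THM:BCL}
Every $n$-vertex $K_4^3$-free $3$-graph $\cH$ has $\norm{\cH}_2\le(1/6+o(1))n^4$. If $\norm{\cH}_2\ge(1/6-o(1))n^4$, then $|\cH\triangle\CC[U_1,U_2,U_3]|=o(n^3)$ for some balanced partition $U_1\cup U_2\cup U_3$ of its vertices.
\end{theorem}

\begin{theorem}[Falgas-Ravry--Vaughan~\cite{FV}]\label{THM:FV}
In an $n$-vertex $K_4^3$-free $3$-graph, at most $(16/27+o(1))\binom n4$ sets of four vertices span three edges.
\end{theorem}

\begin{theorem}[{\cite[Theorems~2.2 and~2.3]{Bod}}]\label{THM:Mantel}
Let $G$ be a graph on $V_1\cup V_2\cup V_3$, where $|V_i|=m+o(n)$, and suppose that only $o(n^3)$ triangles of $G$ belong to $\CC[V_1,V_2,V_3]$. Then $\sum_ud_G(u)^2\le(9+o(1))m^3$. If in addition $|G|+|G^{\rm cr}|\ge(9/2-o(1))m^2$, then $|G\setminus\Lambda_i|=o(n^2)$ for some $i$.
\end{theorem}

The first bound is stated in~\cite{Bod} for locally maximal graphs. That condition asks for an index $i$ that maximizes $|G\cap\Lambda_i|$, so it always holds.

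For a continuous function $g$ on $[0,3]$, let
\[
N_g(\cH):=\sum_{e\in\binom V2}g\big(d_\cH(e)/m\big),\qquad\bar g:=\frac{g(1)+2g(2)}3 .
\]
Then $N_g(\CC_n)=(\bar g+o(1))\binom n2$. Call $g$ \emph{admissible} if $N_g(\cH)\le(\bar g+o(1))\binom n2$ for all $n$-vertex $K_4^3$-free $\cH$.

The functions $f$ and $y^2$ are admissible by Theorems~\ref{THM:cubic} and~\ref{THM:BCL}. So is $g(y)=y^2-y$, for which $\bar g=4/3$. Indeed, let $j\le3$ be the number of edges in a uniformly random $4$-set. By Theorem~\ref{THM:FV},
\[
\frac{N_g(\cH)}{\binom n2}=\mathbb E\left[\frac96\binom j2-\frac34j\right]+o(1)=\frac34\,\mathbb E[j(j-2)]+o(1)\le\frac94\cdot\frac{16}{27}+o(1)=\frac43+o(1).
\]

We bound $y^p$ by a combination of these three functions. This use of Hermite interpolation is familiar from energy minimization on spheres; see~\cite{CK07}.

\begin{lemma}\label{LEM:Hermite}
Let $2\le p\le2.9$, and let $h$ be the polynomial of degree at most three that has the same values and first derivatives as $y^p$ at $1$ and $2$. Then $h(y)\ge y^p$ for $y\ge0$, and
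\[
h(y)=\lambda_0+\lambda_1(y^2-y)+\lambda_2y^2+\lambda_3f(y)\qquad\text{with }\lambda_1,\lambda_3\ge0\text{ and }\lambda_2>0 .
\]
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:Hermite}]
For $y>0$, the interpolation error formula gives some $\xi>0$ with
\[
y^p-h(y)=\tbinom p4\xi^{p-4}(y-1)^2(y-2)^2\le0,
\]
and the case $y=0$ follows by continuity.

Let $\omega:=2^{p-1}$. For $g=y^2-y$, $y^2$, $f$ and $y^p$, the triple $(g'(1),g(2)-g(1),g'(2))$ is $(1,2,3)$, $(2,3,4)$, $(156,348,583)$ and $(p,2\omega-1,p\omega)$, respectively. Solving the resulting linear system gives
\begin{align*}
43\lambda_1&=-357p-542+(1084-228p)\omega,\\
43\lambda_2&=122p+115+(36p-230)\omega,\\
43\lambda_3&=p+2+(p-4)\omega .
\end{align*}
The number $43\lambda_3$ is the coefficient of $y^3$ in $h$. It is a third divided difference of $y^p$, and hence is nonnegative.

As functions of $p\in[2,3]$, the first two expressions are concave, since their second derivatives are
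\[
\omega\ln2\,\big((1084-228p)\ln2-456\big)<0\qquad\text{and}\qquad\omega\ln2\,\big((36p-230)\ln2+72\big)<0 .
\]
At $p=2$ they equal $0$ and $43$. At $p=2.9$ they equal $422.8\omega-1577.3$ and $468.8-125.6\omega$. Both of these are positive, because $3.732<2^{1.9}<3.7324$.
\end{proof}

\subsection{Two key lemmas}
In both lemmas the exponent $r\in[3/2,3]$ may depend on $n$. The first lemma adapts the local modifications of~\cite[Section~3]{Bod}. Its two claims are variants of observations made there, while the two-phase procedure is replaced by one weighted count.

\begin{lemma}\label{LEM:local}
Let $\cH$ be a $K_4^3$-free $3$-graph on $V_1\cup V_2\cup V_3$, where $|V_i|=m+o(n)$, and let $\CC:=\CC[V_1,V_2,V_3]$. Suppose that every vertex lies in $o(n^2)$ triples of $\CC\setminus\cH$. Then, for large $n$, either $\cH=\CC$ or $\norm{\cH}_r<\norm{\CC}_r$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:local}]
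Call the triples of $\cB:=\cH\setminus\CC$ \emph{bad}, and those of $\cM:=\CC\setminus\cH$ \emph{missing}. Let $d^*_\cB(e)$ and $d^*_\cM(e)$ count the bad and the missing triples through $e$ whose other two pairs are both crossing.

\begin{claim}\label{CL:codeg}
Every pair $e$ satisfies $d^*_\cB(e)=o(n)$ and $d_\cB(e)\le d^*_\cM(e)+o(n)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:codeg}]
Let $e=uv$ and $N_i:=\{x\in V_i\colon uvx\in\cH\}$. If $uvx,uvy\in\cH$ and $uxy,vxy\in\CC$, then one of the last two triples is missing. So there are only $o(n^2)$ such pairs $xy$. By cyclic symmetry there are two cases.

Suppose that $u,v\in V_1$. The observation applies to all pairs inside $N_3$ and all pairs between $N_1$ and $N_2$. Thus $|N_3|=o(n)$ and $\min\{|N_1|,|N_2|\}=o(n)$, and so $|N_1|+|N_2|\le m+o(n)$. The claim follows from $d^*_\cB(e)=|N_3|$, $d_\cB(e)=|N_1|+|N_3|$ and $d^*_\cM(e)=|V_2|-|N_2|$.

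Suppose that $u\in V_1$ and $v\in V_2$. The observation applies to all pairs between $N_2$ and $N_3$, so $|N_2|+|N_3|\le m+o(n)$. Here $d^*_\cB(e)=0$, $d_\cB(e)=|N_2|$ and $d^*_\cM(e)=|V_3|-|N_3|$.
\end{proof}

Fix a small absolute constant $\gamma\in(0,1/10)$. Call $e$ \emph{heavy} if $d_\cM(e)\ge\gamma n$, and \emph{light} otherwise.

\begin{claim}\label{CL:heavy}
Every vertex lies in $o(n)$ heavy pairs, and every bad triple contains a heavy pair.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:heavy}]
The first part holds because $\sum_ud_\cM(uv)=o(n^2)$ for every $v$. By symmetry, let $T$ be a bad triple of type $V_1V_1V_1$ or $V_1V_1V_3$. For each $x\in V_2$, the three triples formed by $x$ and a pair of $T$ lie in $\CC$, so one of them is missing. Hence some pair of $T$ lies in at least $|V_2|/3>\gamma n$ missing triples.
\end{proof}

Let $\omega:=2^{r-1}\ge\sqrt2$. Put $w(e):=\omega$ for crossing pairs and $w(e):=1$ for internal pairs, and let
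\[
D(e):=\frac{d_\cH(e)^r-d_\CC(e)^r}{rm^{r-1}} .
\]
Note that $d_\cH(e)-d_\CC(e)=d_\cB(e)-d_\cM(e)$. By Claim~\ref{CL:codeg}, we have $D(e)\le o(n)$ for every pair, and $|d_\cH(e)-d_\CC(e)|\le\gamma n$ for every light pair. If $\gamma$ is small enough, the mean value theorem gives
\begin{equation}\label{eq:light}
D(e)\le\big(w(e)+0.01\big)d_\cB(e)-\big(w(e)-0.01\big)d_\cM(e)\qquad\text{for light }e .
\end{equation}
Give a bad triple the weight $\sum(w(e)+0.01)$ and a missing triple the weight $-\sum(w(e)-0.01)$, where each sum is over the light pairs of the triple. By~\eqref{eq:light}, the sum of $D(e)$ over light pairs is at most the total weight.

A triple of $\cB\cup\cM$ with no heavy pair is missing, and its weight is less than $-2$. Now fix a heavy pair $e$. By Claim~\ref{CL:heavy}, only $o(n)$ triples through $e$ contain a second heavy pair. Apart from $o(n)$ exceptions, each of bounded weight, the triples of $\cB\cup\cM$ through $e$ behave as follows:
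\begin{itemize}
\item bad triples have weight at most $\omega+1.02$, as $d^*_\cB(e)=o(n)$;
\item missing triples counted by $d^*_\cM(e)$ have weight $-(2\omega-0.02)$;
\item other missing triples have weight $-(\omega+0.98)$.
\end{itemize}
By Claim~\ref{CL:codeg}, these weights, together with $D(e)$ and the absolute values of the exceptional weights, add up to at most
\[
-(\omega-1.04)\,d_\cM(e)+o(n)\le-\tfrac14d_\cM(e).
\]
Summing over heavy pairs, and adding the triples with no heavy pair, we obtain $\sum_eD(e)\le-|\cM|/4$. Finally, if $\cM=\emptyset$, then $\cB=\emptyset$ by Claim~\ref{CL:heavy}.
\end{proof}

\begin{lemma}\label{LEM:balance}
Let $V_1\cup V_2\cup V_3$ be a partition of an $n$-set with $|V_i|=m+o(n)$. For large $n$, either the partition is balanced or $\norm{\CC[V_1,V_2,V_3]}_r<\norm{\CC_n}_r$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEM:balance}]
Write $|V_i|=(1+u_i)m$, so that $u_1+u_2+u_3=0$. A pair inside $V_i$ has codegree $|V_{i+1}|$, and a pair of type $V_iV_{i+1}$ has codegree $n-|V_{i+1}|-1$. Thus $\norm{\CC[V_1,V_2,V_3]}_r=m^{r+2}P_{r,1/m}(u)$, where
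\[
P_{r,\eta}(u):=\sum_{i=1}^3\Big(\tfrac12(1+u_i)(1+u_i-\eta)(1+u_{i+1})^r+(1+u_i)(1+u_{i+1})(2-\eta-u_{i+1})^r\Big).
\]
This function is smooth for small $u$ and $\eta$. It is invariant under the cyclic shift of coordinates, which rotates the plane $\sum u_i=0$ by $120^\circ$. So its Taylor expansion on this plane has the form
\begin{equation}\label{eq:Taylor}
P_{r,\eta}(u)=P_{r,\eta}(0)+\theta(r,\eta)|u|^2+O(|u|^3),
\end{equation}
uniformly for bounded $r$ and small $\eta$, with $\theta$ continuous. Using $\sum u_iu_{i+1}=-|u|^2/2$, we find
\begin{equation}\label{eq:theta}
\theta(r,0)=\frac{(r-1)(r-2)}4+2^{r-3}(r-4)(r+1).
\end{equation}
For $r\in[3/2,3]$, the first term is at most $1/2$ and the second is at most $-\sqrt2$.

Now $m^2|u|^2=\frac13\sum_{i<j}(|V_i|-|V_j|)^2$. This is at most $2/3$ for a balanced partition, and at least $2$ for any other. Since $u=o(1)$, the lemma follows from~\eqref{eq:Taylor}.
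\end{proof}

The size vectors of any two balanced partitions differ by a cyclic shift, so all balanced partitions give isomorphic $3$-graphs.

\subsection{Proof of Theorem~\ref{THM:main}}
\begin{proof}[Proof of Theorem~\ref{THM:main}]
Suppose that no choice of $\varepsilon$ and $n_0$ works. By compactness, along some sequence $n\to\infty$ there are exponents $p_n\to p\in[2,2.9]$ and $n$-vertex $K_4^3$-free $3$-graphs $\cH\not\cong\CC_n$ with $\norm{\cH}_{p_n}=\mathrm{ex}_{\ell_{p_n}}(n,K_4^3)$. We may assume that $p_n\in[3/2,3]$. The functions $y^{p_n}$ and their derivatives converge uniformly on $[0,3]$ to $y^p$ and its derivative. Let $h$ be given by Lemma~\ref{LEM:Hermite} for this $p$.

\begin{claim}\label{CL:close}
There is a balanced partition $U_1\cup U_2\cup U_3$ with $|\cH\triangle\CC[U_1,U_2,U_3]|=o(n^3)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:close}]
Since $h\ge y^p$ and $\norm{\cH}_{p_n}\ge\norm{\CC_n}_{p_n}$, we have $N_h(\cH)\ge(\bar h-o(1))\binom n2$. The functions $y^2-y$ and $f$ are admissible, $\lambda_1,\lambda_3\ge0$ and $\lambda_2>0$. Hence $N_{y^2}(\cH)\ge(3-o(1))\binom n2$. This says that $\norm{\cH}_2\ge(1/6-o(1))n^4$, so Theorem~\ref{THM:BCL} applies.
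\end{proof}

Until the last step, crossing pairs and the graphs $\Lambda_i$ refer to this partition. Write $y(e):=d_\cH(e)/m$. For $g\in C^1[0,3]$ and $v\in V$, define
\[
s_g(v):=\frac1m\sum_{u\ne v}g(y(uv))+\frac1{m^2}\sum_{e\in L(v)}g'(y(e)),\qquad
s_g^*:=g(1)+2g(2)+\tfrac12g'(1)+2g'(2).
\]
The quantity $s_g(v)$ is a normalized, linearized form of the norm degree of~\cite{CILLP}. By Claim~\ref{CL:close}, all but $o(n^2)$ internal pairs have $y(e)=1+o(1)$, and all but $o(n^2)$ crossing pairs have $y(e)=2+o(1)$. So every vertex satisfies
\begin{equation}\label{eq:s}
s_g(v)=\frac1m\sum_{u\ne v}g\left(\frac{d_{L(v)}(u)}m\right)+\frac{g'(1)|L(v)^{\rm in}|+g'(2)|L(v)^{\rm cr}|}{m^2}+o(1).
\end{equation}
Also, all but $o(n)$ vertices $v\in U_i$ satisfy $|L(v)\triangle\Lambda_i|=o(n^2)$. Call these vertices \emph{typical}. By~\eqref{eq:s}, they have $s_g(v)=s_g^*+o(1)$.

\begin{claim}\label{CL:degree}
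Every vertex $v$ satisfies $s_{y^2}(v)\ge18-o(1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:degree}]
We use Zykov symmetrization~\cite{Zyk49}. Given $z\in V$ and a set $X\subseteq V\setminus\{z\}$ of size $k\ge1$, form $\cH'$ by deleting all edges that meet $X$, and then adding $e\cup\{x\}$ for every $x\in X$ and every $e\in L(z)$ disjoint from $X$. No edge of $\cH'$ has two vertices in $X\cup\{z\}$. So a tetrahedron in $\cH'$ would give one in $\cH$, and $\cH'$ is $K_4^3$-free.

The codegree of a pair $e$ disjoint from $X$ changes by $\sum_{x\in X}(\mathbf 1[e\in L(z)]-\mathbf 1[e\in L(x)])$. A pair $xu$ with $x\in X$ and $u\notin X\cup\{z\}$ gets codegree $d_\cH(zu)+O(k)$. There are $O(k^2)$ other pairs. If $g'$ is H\"older continuous with exponent $1/2$, then Taylor's formula gives
\begin{equation}\label{eq:clone}
N_g(\cH')-N_g(\cH)=m\sum_{x\in X}\big(s_g(z)-s_g(x)\big)+O\big(k^{3/2}n^{1/2}\big).
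\end{equation}
This applies to fixed polynomials and, with a uniform constant, to the functions $y^{p_n}$.

First take $g=y^{p_n}$, $X=\{v\}$ and $z\ne v$ typical. The left side of~\eqref{eq:clone} is at most zero by extremality, so $s_{y^p}(v)\ge s^*_{y^p}-o(1)$. The polynomial $h$ is at least $y^p$ and agrees with it to first order at $1$ and $2$. Thus~\eqref{eq:s} gives
\begin{equation}\label{eq:sh}
s_h(v)\ge s_h^*-o(1).
\end{equation}

Next let $g$ be $f$ or $y^2-y$. Fix a small $\tau>0$, take $z=v$, and let $X$ consist of $\lfloor\tau n\rfloor$ typical vertices other than $v$. By Claim~\ref{CL:close}, we have $N_g(\cH)=(\bar g+o(1))\binom n2$. As $g$ is admissible, the left side of~\eqref{eq:clone} is at most $o(n^2)$. Hence $s_g(v)-s_g^*\le O(\tau^{1/2})+o(1)$, and letting $\tau\to0$ gives $s_g(v)\le s_g^*+o(1)$.

The difference $s_g(v)-s_g^*$ is linear in $g$, and is $o(1)$ for constant $g$. So~\eqref{eq:sh} and Lemma~\ref{LEM:Hermite} imply that $s_{y^2}(v)\ge s^*_{y^2}-o(1)=18-o(1)$.
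\end{proof}

\begin{claim}\label{CL:links}
For every vertex $v$ there is an index $i$ with $|L(v)\triangle\Lambda_i|=o(n^2)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CL:links}]
Let $G:=L(v)$. No triangle of $G$ is an edge of $\cH$, so only $o(n^3)$ of its triangles belong to $\CC[U_1,U_2,U_3]$. By~\eqref{eq:s} and Claim~\ref{CL:degree},
\[
\sum_ud_G(u)^2+2m\big(|G|+|G^{\rm cr}|\big)\ge(18-o(1))m^3 .
\]
The first part of Theorem~\ref{THM:Mantel} now gives $|G|+|G^{\rm cr}|\ge(9/2-o(1))m^2$. The second part gives $|G\setminus\Lambda_i|=o(n^2)$ for some $i$. Since $|\Lambda_i|+|\Lambda_i^{\rm cr}|=(9/2+o(1))m^2$, we also have $|\Lambda_i\setminus G|=o(n^2)$.
\end{proof}

The index in Claim~\ref{CL:links} is unique for large $n$. Let $V_i$ be the set of vertices with index $i$. It contains the typical vertices of $U_i$, so $|V_i\triangle U_i|=o(n)$ for each $i$. Therefore every vertex lies in $o(n^2)$ triples of $\cH\triangle\CC[V_1,V_2,V_3]$. Since $\cH$ is extremal, Lemma~\ref{LEM:local} with $r=p_n$ gives $\cH=\CC[V_1,V_2,V_3]$. Lemma~\ref{LEM:balance} then gives $\cH\cong\CC_n$, a contradiction.
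\end{proof}

\section{Concluding remarks}\label{SEC:remarks}
For $r\ge4$, the coefficient in~\eqref{eq:theta} is positive. By~\eqref{eq:Taylor}, some fixed small $u\ne0$ then satisfies $P_{r,0}(u)>P_{r,0}(0)$. Thus, for every $p\ge4$, an unbalanced $\CC[V_1,V_2,V_3]$ exceeds $\norm{\CC_n}_p$ by $\Omega(n^{p+2})$. We do not know where between $2.9$ and $4$ the balanced construction stops being optimal. In particular, the case $p=3$ remains open: the coefficients $\lambda_1$ and $\lambda_2$ of Lemma~\ref{LEM:Hermite} are negative there.

The constants $\varepsilon$ and $n_0$ in Theorem~\ref{THM:main} come from compactness and are not explicit. It would be interesting to settle an explicit exponent below $2$, since optimality of $\CC_n$ for exponents tending to $1$ would give Tur\'an's conjectured density $5/9$.

Although Theorem~\ref{THM:cubic} can be verified by hand, Theorem~\ref{THM:main} also depends on Theorems~\ref{THM:BCL}--\ref{THM:Mantel}, whose cited proofs use computer calculations.

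\begin{thebibliography}{99}
\bibitem{BCL} J.~Balogh, F.~C. Clemen, and B.~Lidick\'y. Solving Tur\'an's tetrahedron problem for the $\ell_2$-norm. \emph{J. Lond. Math. Soc. (2)}, 106(1):60--84, 2022.

\bibitem{Bod} L.~Bodn\'ar, W.~Chen, J.~Deng, J.~Hou, X.~Liu, J.~Song, J.~Yang, and Y.~Zhang. Tetrahedron Conjecture in the $\ell_2$-norm. arXiv:2511.12506, 2025.

\bibitem{CDHLZ} W.~Chen, J.~Deng, J.~Hou, X.~Liu, and Y.~Zhang. Vertex-colored Tur\'an theorems with applications in extremal hypergraph problems. arXiv:2606.02210, 2026.

\bibitem{CILLP} W.~Chen, D.~Il'kovi\v c, J.~Le\'on, X.~Liu, and O.~Pikhurko. Nondegenerate Tur\'an problems under $(t,p)$-norms. arXiv:2406.15934, 2024.

\bibitem{CK07} H.~Cohn and A.~Kumar. Universally optimal distribution of points on spheres. \emph{J. Amer. Math. Soc.}, 20(1):99--148, 2007.

\bibitem{FV} V.~Falgas-Ravry and E.~R. Vaughan. Tur\'an $H$-densities for $3$-graphs. \emph{Electron. J. Combin.}, 19(3):P40, 2012. arXiv:1201.4326.

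\bibitem{JPILY} G.~Jeong, S.~Park, S.~Im, J.~Lee, and H.~Yang. A new upper bound for the Tur\'an density of the tetrahedron. arXiv:2609.27495, 2026.

\bibitem{Kee11} P.~Keevash. Hypergraph Tur\'an problems. In \emph{Surveys in Combinatorics 2011}, pages 83--139. Cambridge Univ. Press, 2011.

\bibitem{Kos82} A.~V. Kostochka. A class of constructions for Tur\'an's $(3,4)$-problem. \emph{Combinatorica}, 2(2):187--192, 1982.

\bibitem{Raz07} A.~A. Razborov. Flag algebras. \emph{J. Symbolic Logic}, 72(4):1239--1282, 2007.

\bibitem{Sim68} M.~Simonovits. A method for solving extremal problems in graph theory, stability problems. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 279--319. Academic Press, 1968.

\bibitem{Tur41} P.~Tur\'an. Eine Extremalaufgabe aus der Graphentheorie. \emph{Mat. Fiz. Lapok}, 48:436--452, 1941.

\bibitem{Zyk49} A.~A. Zykov. On some properties of linear complexes. \emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.
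\end{thebibliography}

\end{document}
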